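\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{tabularx}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\G}{\mathcal{G}}
\newcommand{\weff}{\omega_{\rm eff}}
\begin{document}

\title{Exact closure, matter-era bounds, and the obstruction to a de~Sitter end state in scale-free $f(R,\G)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two Noether-selected $f(R,\G)$ models were recently found to lack the sequence of radiation, matter and acceleration, on the evidence of a finite set of numerical orbits for one and of a formal extrapolation for the other. Both Lagrangians are homogeneous in the curvature. We treat all homogeneous Lagrangians, of any real degree and any shape, using the exact flat Friedmann equation. We prove that a solution with a standard matter era of three e-folds can never approach a de~Sitter state with $f_R>0$. The corresponding era of $\Lambda$CDM lasts about $5.6$ e-folds. The theorem covers all initial data and needs no stability or sign condition between the two stages. For the two selected models we prove more: for every exponent and every real continuation to $\G<0$, no standard matter era longer than $4/3$ e-folds is followed by acceleration of any kind. The general theorem cannot be extended to all accelerating states. We give an explicit Lagrangian of degree one whose solutions run from radiation, through an arbitrarily long standard matter era, to a power-law attractor, with $f_R>0$ throughout. Its final equation of state can be any number in $(-1,-2/3]$.
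\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{The three-stage expansion history and the scale of dark energy}

Supernova and microwave-background data \citep{riess,perlmutter,planck} describe a Universe that was dominated first by radiation and then by pressureless matter, and that now accelerates. A cosmological constant accounts for the last stage, at the price of a very small and unexplained curvature scale in the action \citep{weinberg}. It is natural to ask whether a gravitational action containing no such scale can produce the same history. The final expansion rate would then be an integration constant.

\subsection{Gauss--Bonnet gravity and Lagrangians without a curvature scale}

Nonlinear functions of the Ricci scalar $R$ and the Gauss--Bonnet invariant $\G$ are well-studied candidates for dark energy \citep{nojiri}. When a curvature scale is allowed, viable backgrounds can be constructed \citep{defelice2009}, including that of $\Lambda$CDM \citep{elizalde}. When it is not, $f(R,\G)$ is homogeneous, of the form $R^kh(\G/R^2)$ with a free function $h$. Schmidt and Singleton \citep{schmidt} pointed out this class and studied the related case $\alpha R^2+\beta\,\G\ln\G$. We call its members \emph{scale-free}. Every product $R^n\G^m$ and every sum $R^n+\gamma\,\G^{n/2}$ is scale-free.

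\subsection{Noether selection and earlier dynamical results}

The existing negative results concern particular functions. Amendola, Polarski and Tsujikawa \citep{amendola} found power-law $f(R)$ models cosmologically unacceptable. Goheer et al.\ \citep{goheer} stressed that the onset of acceleration requires crossing $\G=0$. They showed that the $R+f(\G)$ theories with an exact decelerating power-law solution are not differentiable there. Carloni and Mimoso \citep{carloni} found a related phase-space obstruction for $R+\alpha\G^n$. Ivanov and Toporensky \citep{ivanov} reduced $R^n+\beta\G^{n/2}$ with one fluid to a planar system and analysed its power-law solutions. Fixed points of product models were classified in Refs.~\citep{dacosta,singh}.

A generalized Noether argument \citep{dong2019} selects two scale-free families: a sum of $R^n$ and $\G^{n/2}$ (Model~1) and the product $R^n\G^{1-n/2}$ (Model~2). Dong \citep{dong2026} has recently tested both for the three-stage history and found it in neither. For Model~1 the evidence consists of a fixed-point analysis, 18 orbits started in the radiation era and 54 orbits started near a matter saddle. For Model~2 it comes from a reduced system that omits the term $f_{R\G}\dot\G$, and Ref.~\citep{dong2026} states that it is not a strict verdict on the model.

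\subsection{Research gap and contributions of this work}

Three questions are left open. A finite scan does not exclude other exponents or tuned initial data. Model~2 has not been decided from its own field equations. Finally, results for individual functions do not show whether the failure is accidental or follows from the absence of a scale. We answer all three.

Theorem~\ref{thm:main} is the main result. It excludes the passage from a standard matter era to a ghost-free de~Sitter state in \emph{every} scale-free theory. Theorem~\ref{thm:models} settles the two selected models for all exponents and all initial data. Theorem~\ref{thm:chain} constructs a scale-free theory with a complete chain ending in power-law acceleration, and so shows that the restriction to de~Sitter end states in Theorem~\ref{thm:main} is necessary. All arguments are analytic.

Section~\ref{sec:methods} derives the exact equations and fixes the criteria. Section~\ref{sec:results} proves the theorems. Section~\ref{sec:discussion} compares them with earlier work and states their limits, and Section~\ref{sec:conclusions} concludes.

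\section{Methods and models}
\label{sec:methods}

\subsection{Field equations and variables}

We use the action
\begin{equation}
\mathcal S=\int d^4x\sqrt{-g}\left[\frac{f(R,\G)}{2\kappa^2}+\mathcal L_m\right]
\end{equation}
on a spatially flat, expanding Friedmann background. The source is dust and radiation: $\rho=\rho_m+\rho_r$, with $\rho_m\propto a^{-3}$ positive and $\rho_r\propto a^{-4}$ non-negative. A prime denotes $d/dN$, where $N=\ln a$. Put
\begin{equation}
x=\frac{R}{6H^2},\qquad s=-\frac{H'}{H}=2-x,\qquad \weff=\frac{1-2x}{3}.
\end{equation}
Then $\G=24H^4(x-1)$. Radiation-like, matter-like and de~Sitter expansion have $x=0$, $1/2$ and $2$, and acceleration means $x>1$. The variable $x$ is the $x_3$ of Refs.~\citep{dacosta,dong2026}.

With $F=f_R$, the Friedmann equation is \citep{dacosta,dong2026}
\begin{equation}
3FH^2=\kappa^2\rho+\tfrac12\left(RF+\G f_\G-f\right)-3H\dot F-12H^3\dot f_\G .
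\label{eq:friedmann}
\end{equation}
Since $H>0$, the other field equations follow from it by the Bianchi identity. Define
\begin{equation}
P=F+4H^2f_\G,\qquad A=\frac{f}{6H^2},\qquad B=A+sP,\qquad \varrho=\frac{\kappa^2\rho}{3H^2},
\end{equation}
and define $\varrho_m,\varrho_r$ in the same way. The density parameters are $\Omega_m=\varrho_m/F$ and $\Omega_r=\varrho_r/F$. Divide Eq.~\eqref{eq:friedmann} by $3H^2$ and use $4H^2f_\G'=(P-F)'+2s(P-F)$. This gives
\begin{equation}
P'=\varrho-A+(1-3s)P+2sF .
\label{eq:Pgeneral}
\end{equation}

By a \emph{solution} we mean a positive $C^1$ function $H(N)$ such that $(R,\G)$ stays in the region where $f$ is $C^1$, the function $P$ is $C^1$, and Eq.~\eqref{eq:Pgeneral} holds. This includes all classical solutions. It also allows $\ddot H$ to diverge, as it may where the coefficient of the highest derivative vanishes.

\subsection{Scale-free Lagrangians and the two selected models}

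\begin{definition}
A Lagrangian is \emph{scale-free of degree} $k\in\mathbb R$ if $f(\ell R,\ell^2\G)=\ell^kf(R,\G)$ for all $\ell>0$. Its \emph{shape function} is $\varphi(x)=\frac16f\bigl(6x,24(x-1)\bigr)$.
\end{definition}

For such a Lagrangian,
\begin{equation}
A=H^{2k-2}\varphi(x),\qquad P=H^{2k-2}\varphi_x(x),\qquad B=H^{2k-2}\left(\varphi+s\varphi_x\right).
\label{eq:shape}
\end{equation}
Euler's identity $RF+2\G f_\G=kf$ takes the two equivalent forms
\begin{equation}
sF=kA+2(s-1)P=kB-\left[2+(k-2)s\right]P .
\label{eq:euler}
\end{equation}

We write the models of Refs.~\citep{dong2019,dong2026} as
\begin{align}
\text{Model 1:}\quad f&=\alpha\left(R^n+\gamma_\pm|\G|^{m}\right), & m&=n/2, & k&=n,\label{eq:model1}\\
\text{Model 2:}\quad f&=\gamma_\pm R^n|\G|^{m}, & m&=1-n/2, & k&=2.\label{eq:model2}
\end{align}
The constants $\gamma_+$ and $\gamma_-$ apply for $\G>0$ and $\G<0$. We only require $\alpha$ and $\gamma_\pm$ to be nonzero, so every real power-law continuation through $\G=0$ is covered. In our sign convention the Noether value in Model~1 is $\gamma_+=-6^{n/2}$. The continuation to $R<0$ plays no role. We exclude $n=0$, for which $f_R$ vanishes identically.

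\subsection{Exact closure of the scale-free equations}

Let $p=\varphi_x(x(N))$. Eliminating $F$ between Eqs.~\eqref{eq:Pgeneral} and \eqref{eq:euler} gives
\begin{equation}
p'=V(x)+H^{2-2k}\varrho,\qquad V=(2k-1)\varphi+\left[(2k-1)s-3\right]\varphi_x .
\label{eq:closed}
\end{equation}
The dust and radiation parts of $H^{2-2k}\varrho$ have logarithmic derivatives $2ks-3$ and $2ks-4$. Where $\varphi_{xx}\ne0$, we therefore have a closed three-dimensional autonomous system. No term has been dropped. For Model~1 with one fluid this is the reduction of Ref.~\citep{ivanov}.

A second form removes the shape function from the equations. Along any solution,
\begin{equation}
(\varphi+sp)'=sp'.
\label{eq:legendre}
\end{equation}
This is the chain rule when $x(N)$ is differentiable. In general, the mean and intermediate value theorems give, over a step $\Delta N$,
\[
\Delta(\varphi+sp)=s\,\Delta p+\left[p(\tau)-p(N+\Delta N)\right]\Delta x
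\]
for some $\tau$ within the step. The last term is $o(\Delta N)$, because $p$ is $C^1$ and $x$ is continuous. From Eqs.~\eqref{eq:shape}, \eqref{eq:closed} and \eqref{eq:legendre} we obtain
\begin{align}
B'&=s\,(B-3P+\varrho),\label{eq:B}\\
P'&=(2k-1)B-\left[3+2(k-1)s\right]P+\varrho .\label{eq:P}
\end{align}
These equations are linear in $(B,P)$ and contain neither $\varphi$ nor $s'$. This is why estimates valid for all shapes are possible.

We call the curve $\G=R^2/6$, $R>0$, which corresponds to $x=2$, the \emph{de~Sitter ray}. If $f$ is $C^1$ near it, Eq.~\eqref{eq:euler} gives $\varphi_x(2)=k\varphi(2)/2$, and so $V(2)=\frac12(k-2)\varphi(2)$. Vacuum de~Sitter solutions therefore exist, with arbitrary $H$, if and only if
\begin{equation}
(k-2)\,\varphi(2)=0 .
\label{eq:dS}
\end{equation}
The two Noether-selected families realize the two alternatives: Model~1 has $\varphi(2)=0$ and Model~2 has $k=2$.

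\subsection{Criteria for the matter era and the end state}

\begin{definition}
\label{def:era}
A \emph{standard matter era} is a closed $N$-interval on which
\begin{equation}
|\weff|\le\tfrac1{15},\qquad \tfrac45\le\Omega_m\le\tfrac65,\qquad \rho_r\le\tfrac14\rho_m .
\label{eq:era}
\end{equation}
\end{definition}

The numerical criterion of Ref.~\citep{dong2026} is $|\weff|<0.05$ and $\Omega_m>0.8$. Our window in $\weff$ is wider. We add an upper bound on $\Omega_m$ and a bound on the radiation fraction. These make quantitative the requirement, also imposed in Ref.~\citep{dong2026}, that dust dominate with $\Omega_m\simeq1$. In $\Lambda$CDM with $\Omega_{m0}=0.3$ and $z_{\rm eq}=3400$, the conditions \eqref{eq:era} hold from $1+z\simeq850$ to $1+z\simeq3.2$, that is, for about $5.6$ e-folds.

The kinetic coefficient of the tensor modes is $F+4H\dot f_\G$ \citep{dgs}. On de~Sitter space it equals $F$. The condition $f_R>0$ on the de~Sitter ray thus says that the graviton of the end state is not a ghost. This is the sense in which we use the term \emph{ghost-free}.

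\section{Results}
\label{sec:results}

\subsection{The past of a solution that approaches de~Sitter space}

The first step shows that a condition on the end state fixes the signs of $A$, $B$ and $P$ at all earlier times.

\begin{lemma}
\label{lem:past}
Let $f$ be scale-free and $C^1$ near the de~Sitter ray, with $f=0$ and $f_R>0$ on the ray. There is $x_1\in(1,2)$, depending only on $f$, with the following property. If a solution satisfies $x\le x_1$ on $[N_0,N_1]$ and $x(N_1)=x_1$, then
\begin{equation}
A>0,\qquad B<0,\qquad P<0\qquad\text{on }[N_0,N_1].
\label{eq:signs}
\end{equation}
\end{lemma}

\begin{proof}
We first choose $x_1$. Let $\hat F(x)=f_R\bigl(6x,24(x-1)\bigr)$, which is positive near $x=2$. By Eq.~\eqref{eq:euler},
\[
\frac{d}{dx}\,\frac{\varphi}{(x-1)^{k/2}}=-\frac{s\hat F}{2(x-1)^{1+k/2}} .
\]
The right side is negative on some interval $(2-\eta,2)$ with $0<\eta<1$. Since $\varphi(2)=0$, we have $\varphi>0$ on that interval. Also $\varphi_x(2)=k\varphi(2)/2=0$, so the positive function $\varphi/s$ tends to zero as $x\uparrow2$. Its derivative $(\varphi+s\varphi_x)/s^2$ is therefore negative at some $x_1\in(2-\eta,2)$. By Eq.~\eqref{eq:shape}, $A>0>B$ whenever $x=x_1$.

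Now take a solution as in the statement. On $[N_0,N_1]$ we have $s>0$, so $A>0>B$ implies $P=(B-A)/s<0$. Suppose that $A$ or $B$ vanishes somewhere on this interval, and let $N_2<N_1$ be the last such time. On $(N_2,N_1]$ we have $P<0$. The values of $x$ taken there form an interval with right end $x_1$, on which $\varphi_x<0$. Hence $\varphi(x(N_2))\ge\varphi(x_1)>0$, and $A(N_2)>0$.

It follows that $B(N_2)=0$ and $P(N_2)=-A/s<0$. Equation~\eqref{eq:B} then gives $B'(N_2)=s(\varrho-3P)>0$. This contradicts $B<0$ on $(N_2,N_1]$.
\end{proof}

In general relativity $P=1$. The next step shows that a matter era with the opposite sign of $P$ is short.

\subsection{Bounds on the duration of the matter era}

\begin{lemma}
\label{lem:duration}
Let $f$ be scale-free of degree $k>1/2$, and let $T$ be the length of a standard matter era on which $P<0$. Then $T<3$. If $k\ge2$, then $T\le4/3$. If $k=2$, the bound $T\le4/3$ holds for every standard matter era, whatever the sign of $P$.
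\end{lemma}

\begin{proof}
Shift $N$ so that the era is $[0,T]$. Put $\lambda=1/k\in(0,2)$ and
\[
b=\frac{B}{\varrho_m},\qquad y=-\frac{P}{\varrho_m},\qquad u=\frac1{\Omega_m},\qquad v=\frac{\rho}{\rho_m},\qquad \sigma=su .
\]
Definition~\ref{def:era} gives
\begin{equation}
\tfrac75\le s\le\tfrac85,\qquad \tfrac56\le u\le\tfrac54,\qquad 1\le v\le\tfrac54,\qquad \tfrac76\le\sigma\le2 .
\label{eq:box}
\end{equation}
Since $\varrho_m'=(2s-3)\varrho_m$, Eqs.~\eqref{eq:B}, \eqref{eq:P} and \eqref{eq:euler} become
\begin{align}
b'&=(3-s)b+3sy+sv,\label{eq:b}\\
y'&=-(2k-1)b-2ksy-v,\label{eq:y}\\
b&=\lambda\sigma-\left[s-2\lambda(s-1)\right]y.\label{eq:constraint}
\end{align}
Inserting Eq.~\eqref{eq:constraint} into Eq.~\eqref{eq:y} gives
\begin{equation}
y'=-\left[s+2(2-\lambda)(s-1)\right]y-(2-\lambda)\sigma-v .
\label{eq:y2}
\end{equation}
Thus $y'\le-\frac75y$ when $y>0$. Set $X=(2\lambda-1)y$. In every case of the lemma, either $y>0$ or $X\equiv0$. So $X$ has a fixed sign and $|X|'\le-\frac75|X|$.

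\emph{An auxiliary function.} Define
\begin{equation}
\Psi=b+\tfrac15(7-4\lambda)\,y=\lambda\sigma+\left(s-\tfrac75\right)X,
\label{eq:Psi}
\end{equation}
where the second form follows from Eq.~\eqref{eq:constraint}. Differentiate the first form, using Eqs.~\eqref{eq:b} and \eqref{eq:y2}, and eliminate $b$ by Eq.~\eqref{eq:constraint}. The result is
\begin{equation}
\Psi'=gX-K,
\label{eq:Psidot}
\end{equation}
with
\begin{align*}
g&=7s-s^2-\tfrac{28}5-\tfrac45\lambda(s-1),\\
K&=\left[\tfrac{14}5-(6-s)\lambda+\tfrac45\lambda^2\right]\sigma-\left(s-\tfrac75+\tfrac45\lambda\right)v .
\end{align*}
On the ranges \eqref{eq:box}, $g$ increases with $s$, so
\[
g\ge\tfrac{56}{25}-\tfrac8{25}\lambda\ge\tfrac85 .
\]
At fixed $s,u,v$ we have
\[
\frac{\partial K}{\partial\lambda}=\left(s-6+\tfrac85\lambda\right)\sigma-\tfrac45v\le-\tfrac65\cdot\tfrac76-\tfrac45=-\tfrac{11}5 .
\]
At $\lambda=1/2$ the function $K$ equals $\frac12s^2u-(s-1)v$. This is at least $\frac5{12}(s^2-3s+3)\ge\frac5{16}$, and at most $\frac58s^2-s+1\le1$. Hence
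\begin{equation}
K\ge\tfrac5{16}\quad\text{for }\lambda\le\tfrac12,\qquad
K\le1-\tfrac{11}5\left(\lambda-\tfrac12\right)\quad\text{for }\lambda\ge\tfrac12 .
\label{eq:K}
\end{equation}

\emph{The case $k\ge2$.} Here $\lambda\le1/2$ and $X\le0$, and $|X|\ge|X(T)|$ on $[0,T]$. We bound $\Psi(0)-\Psi(T)$ from below by Eq.~\eqref{eq:Psidot} and from above by Eq.~\eqref{eq:Psi}:
\[
T\left(\tfrac5{16}+\tfrac85|X(T)|\right)\le\Psi(0)-\Psi(T)\le\tfrac5{12}+\tfrac15|X(T)| .
\]
This forces $T\le4/3$. For $k=2$ we have $X\equiv0$, and the sign of $P$ has not been used.

\emph{The case $1/2<k<2$.} Here $X>0$. Suppose that $T\ge3$. The decay of $X$ gives
\[
\int_0^1X\,dN\ge\tfrac57\left(e^{7/5}-1\right)X(1)\ge2X(1).
\]
Equations~\eqref{eq:Psi}--\eqref{eq:K} then yield
\[
\tfrac{16}5X(1)-1+\tfrac{11}5\left(\lambda-\tfrac12\right)\le\Psi(1)-\Psi(0)\le\tfrac56\lambda+\tfrac15X(1).
\]
Since $\lambda>1/2$, it follows that $3X(1)\le\frac{17}{12}$. So $X(1)<\frac12$, however large $X(0)$ was.

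Next define
\begin{equation}
\zeta=(2k-1)b+3y-\tfrac76(2-\lambda)=(2-\lambda)\left(\sigma-\tfrac76\right)+\left[1+(2k-1)s\right]X,
\end{equation}
where we again used Eq.~\eqref{eq:constraint}. The second form shows that $\zeta>0$ on $[0,T]$ and that
\[
\zeta(1)\le\tfrac32\cdot\tfrac56+\tfrac{29}5\cdot\tfrac12=\tfrac{83}{20}.
\]
The first form, with Eqs.~\eqref{eq:b} and \eqref{eq:y}, gives
\[
\zeta'=-s\zeta-D,\qquad D=\tfrac76\left(2-\tfrac1k\right)s-\left[(2k-1)s-3\right]v .
\]
The function $D$ is concave in $k$. At $k=1/2$ it equals $3v\ge3$. At $k=2$ it equals $\frac74s-3(s-1)v\ge\frac{15}4-2s\ge\frac{11}{20}$. Hence $D\ge\frac12$, and $\zeta'\le-\frac75\left(\zeta+\frac5{14}\right)$. Using $e^{14/5}>16$, we find
\[
\zeta(3)+\tfrac5{14}\le\left(\tfrac{83}{20}+\tfrac5{14}\right)e^{-14/5}<\tfrac{5}{16}<\tfrac5{14}.
\]
Thus $\zeta(3)<0$, which is a contradiction.
\end{proof}

\subsection{The no-go theorem for all scale-free Lagrangians}

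\begin{theorem}
\label{thm:main}
Let $f$ be scale-free of any real degree. Assume that $f$ is $C^1$ near the de~Sitter ray and that $f_R>0$ on the ray. Consider any solution with a standard matter era of at least three e-folds.
\begin{enumerate}
\item[(a)] If the theory has de~Sitter solutions, there is $\varepsilon>0$, depending only on $f$, such that $\weff>-1+\varepsilon$ from the start of the era onwards.
\item[(b)] Whether or not it has them, $\weff$ does not tend to $-1$ as $a\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Eq.~\eqref{eq:dS}, either $\varphi(2)=0$ or $k=2$. If $k=2$, replace $f$ by $f-\frac14\varphi(2)\G$. This preserves the degree, the field equations and $f_R$, and it makes $\varphi(2)=0$. So Lemma~\ref{lem:past} applies in both cases. Let $x_1$ be the point it provides.

Let the era begin at $N_0$. Suppose that $x$ reaches $x_1$ after $N_0$, for the first time at $N_1$. During the era $x\le3/5<x_1$, so the whole era lies in $[N_0,N_1]$. The signs \eqref{eq:signs} therefore hold on it. On the era we also have $F>0$ and $s\ge7/5$.

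The first form of Eq.~\eqref{eq:euler} gives $kA=sF-2(s-1)P>0$, so $k>0$. The second form then gives
\[
\left[2+(k-2)s\right]|P|=sF-kB>0,\qquad\text{so}\qquad k>2-\frac2s\ge\frac47>\frac12 .
\]
By Lemma~\ref{lem:duration} the era is shorter than three e-folds, contrary to assumption. Hence $x<x_1$ for all $N\ge N_0$. This is the claim, with $\varepsilon=\frac23(2-x_1)$.

(b) Suppose that $x\to2$ as $N\to\infty$. The logarithmic derivative of $H^{2-2k}\varrho$ is at most $2ks-3$, which tends to $-3$. So $H^{2-2k}\varrho\to0$, and Eq.~\eqref{eq:closed} gives $p'\to V(2)$. Since $p$ tends to the finite limit $\varphi_x(2)$, we must have $V(2)=0$. The theory then has de~Sitter solutions, and part~(a) gives a contradiction.
\end{proof}

The proof does not assume that the matter era is associated with a fixed point, or that $x$ is monotone. It places no condition on the sign of $f_R$ or $\varphi_{xx}$ between the era and the end state.

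\subsection{Exact verdict on Models 1 and 2}

The Lagrangians \eqref{eq:model1} and \eqref{eq:model2} need not be $C^1$ at $R=0$ or $\G=0$. To avoid excluding a transition by definition, in this subsection we require $H$ to be positive and $C^1$ but impose the field equation only where $R\G\ne0$.

\begin{theorem}
\label{thm:models}
The following statements hold for all real $n\ne0$, all nonzero couplings and all initial data.
\begin{enumerate}
\item[(a)] In Model~1 with $n<2$, no solution passes from deceleration to acceleration.
\item[(b)] In Model~1 with $n\ge2$, every standard matter era is shorter than $1/3$ of an e-fold.
\item[(c)] In Model~2, every standard matter era lasts at most $4/3$ e-folds.
\item[(d)] In Model~2 with $n>0$ and $n\ne2$, no solution passes from deceleration to acceleration. The same is true for $n<0$ if $f_R>0$ in the region $R>0$, $\G<0$.
\end{enumerate}
In particular, neither model has a standard matter era longer than $4/3$ e-folds that is followed by acceleration.
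\end{theorem}

\begin{proof}
A passage to acceleration requires a finite time $N_1$ with $x(N_1)=1$ and $0<x<1$ just before $N_1$.

In (a), and in (d) with $n>0$, the exponent of $|\G|$ satisfies $m<1$ and $m\ne0$. As $x\uparrow1$ we then have $|\varphi_x|\to\infty$ and $\varphi/\varphi_x\to0$. The term $H^{2-2k}\varrho$ is bounded near $N_1$. So Eq.~\eqref{eq:closed} gives $|p'|\le C(1+|p|)$ just before $N_1$. By Gr\"onwall's inequality $p$ stays bounded, which contradicts $|p|\to\infty$.

For the rest of (d), note that in Model~2
\begin{equation}
\frac{\varphi_x}{\varphi}=\frac nx+\frac m{x-1},\qquad V=\frac{3n\,(2-x)}{2x}\,\varphi .
\label{eq:V2}
\end{equation}
Let $n<0$, so that $m>1$. The condition $f_R=nf/R>0$ means that $\varphi<0$ for $0<x<1$. There $p>0$ and $V>0$, so $p$ is positive and increasing. But $p\to0$ as $x\uparrow1$, so $x$ cannot reach~1.

For (b), $F=\alpha nR^{n-1}$ gives $\Omega_mx^{n-1}\propto a^{-3}H^{-2n}$. During a standard matter era,
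\[
\left[\ln\left(\Omega_mx^{n-1}\right)\right]'=2ns-3\ge\tfrac{14}5n-3 .
\]
Each of $\Omega_m\in[\frac45,\frac65]$ and $x\in[\frac25,\frac35]$ can change by at most a factor $\frac32$. Hence
\[
T\le\frac{n\ln(3/2)}{\frac{14}5n-3}\le\frac{10}{13}\ln\frac32<\frac13 .
\]

Part (c) is the case $k=2$ of Lemma~\ref{lem:duration}, since $f$ is smooth in the region $R>0$, $\G<0$ that contains the era.
\end{proof}

\subsection{A scale-free model with a complete evolution chain}

Consider the Lagrangian of degree one
\begin{equation}
f_\beta=R-\frac{\beta}{16}\,\frac{(3R-S)^2}{R+S},\qquad S=\sqrt{R^2-6\G},\qquad \frac8{27}<\beta\le\frac12 .
\label{eq:fbeta}
\end{equation}
On a Friedmann background with $x<2$ we have $S=6H^2(2-x)$ and $R+S=12H^2$. So $f_\beta$ is analytic there, including at $R=0$ and at $\G=0$. Its shape function is
\[
\varphi=x-\tfrac12\beta\xi^2,\qquad \xi=x-\tfrac12 .
\]
Equation~\eqref{eq:euler} gives
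\begin{equation}
sF=s+\beta\xi\left(\tfrac32\xi-1\right).
\label{eq:Fbeta}
\end{equation}
The last term is negative only for $0<\xi<\frac23$. There it is at least $-\beta/6$, while $s>\frac56$. Hence $F>0$ for all $x<2$.

The closed system \eqref{eq:closed} reads
\begin{equation}
\beta x'=E(x)-\varrho_m-\varrho_r,\qquad \varrho_m'=(1-2x)\varrho_m,\qquad \varrho_r'=-2x\varrho_r,
\label{eq:system}
\end{equation}
where
\[
E(x)=1-\frac\beta2\left[(1+x)^2-\frac94\right].
\]
For $x\ge0$ the function $E$ is decreasing and concave. It vanishes at
\[
x_*=\sqrt{\frac94+\frac2\beta}-1,
\]
which takes every value in $[\frac32,2)$ as $\beta$ varies. Table~\ref{tab:points} lists the fixed points with $x\ge0$.

\begin{table}[htbp]
\centering
\caption{Fixed points of Eq.~\eqref{eq:system} with $x\ge0$, and their Jacobian eigenvalues $\Lambda$.}
\label{tab:points}
\small
\begin{tabular}{@{}llll@{}}
\toprule
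Stage & $(x,\varrho_m,\varrho_r)$ & Eigenvalues & Type\\
\midrule
Radiation & $(0,\,0,\,E(0))$ & $1$ and the roots of $\Lambda^2+\Lambda-2E(0)/\beta$ & saddle\\
Matter & $(\frac12,\,1,\,0)$ & $-1$ and the roots of $\Lambda^2+\frac32\Lambda-2/\beta$ & saddle\\
Acceleration & $(x_*,\,0,\,0)$ & $-(1+x_*),\ 1-2x_*,\ -2x_*$ & attractor\\
\bottomrule
\end{tabular}
\end{table}

The next theorem shows that single orbits visit these points in order.

\begin{theorem}
\label{thm:chain}
There is $N_0\ge1$ such that, for every $T>N_0$, the theory \eqref{eq:fbeta} has a smooth solution defined for all $N\in\mathbb R$, with $\rho_r=\rho_m$ at $N=0$, with $f_R>0$ throughout, and with the following stages.
\begin{enumerate}
\item[(a)] As $N\to-\infty$, $\weff\to\frac13$, $\Omega_m\to0$ and $\Omega_r\to\frac{16+10\beta}{16+7\beta}\in(1,1.08)$.
\item[(b)] The interval $[N_0,T]$ is a standard matter era. On it, $\weff$ and $\Omega_m-1$ are $O(e^{-N})$, uniformly in $T$.
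\item[(c)] As $N\to\infty$, the solution tends to the attractor, and $\weff\to(1-2x_*)/3\in(-1,-\frac23]$.
\end{enumerate}
\end{theorem}

We use the classical theorem on lower and upper solutions \citep{nagumo,decoster}. Let $x_-\le x_+$ be $C^2$ functions on a compact interval. Let $h(N,x,x')$ be continuous, with $|h|\le C(1+x'^2)$ for $x_-\le x\le x_+$. Suppose that $x_-''\ge h(N,x_-,x_-')$ and $x_+''\le h(N,x_+,x_+')$. Then, for any boundary values between $x_-$ and $x_+$, the Dirichlet problem for $x''=h$ has a solution with $x_-\le x\le x_+$.

\begin{proof}
\emph{Reduction to one equation.} Let $r=\rho_m/\rho=(1+e^{-N})^{-1}$, so that $r'=r(1-r)$. With $\varrho_m=r\varrho$ and $\varrho_r=(1-r)\varrho$, the system \eqref{eq:system} is equivalent to
\[
\varrho=E(x)-\beta x',\qquad \varrho'=(r-2x)\varrho .
\]
Eliminating $\varrho$ gives
\begin{equation}
x''+(1+3x-r)\,x'=\frac{(2x-r)\,E(x)}{\beta}.
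\label{eq:scalar}
\end{equation}
Conversely, a solution of Eq.~\eqref{eq:scalar} with $\varrho>0$ gives a cosmological solution, with $H$ determined by $H'/H=x-2$.

Equation~\eqref{eq:scalar} is linear in $x'$. Suppose that $0\le x\le1$ on an interval $J$ of unit length. At some point of $J$, $|x'|$ is at most the oscillation of $x$ on $J$. Gr\"onwall's inequality then gives
\begin{equation}
\sup_J|x'|\le C\Bigl(\operatorname*{osc}_Jx+\sup_J|2x-r|\Bigr),
\label{eq:gradient}
\end{equation}
where $C$ depends only on $\beta$.

\emph{Construction up to time $T$.} The function $x_-=r/2$ is a lower solution. For it the right side of Eq.~\eqref{eq:scalar} vanishes, and the left side is $\frac12r'(2-\frac32r)>0$.

The function $x_+=r$ is an upper solution. For it the left side is $2r(1-r)$ and the right side is $rE(r)/\beta$, so we need $2\beta(1-r)\le E(r)$ on $[0,1]$. This follows from the concavity of $E$, together with $E(0)=1+\frac58\beta>2\beta$ and $E(1)=1-\frac78\beta>0$.

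For $T\ge1$ we have $r(T)/2<\frac12<r(T)$. Solve the Dirichlet problem on $[-j,T]$ with $x(-j)=r(-j)/2$ and $x(T)=\frac12$, and let $j\to\infty$. Equations~\eqref{eq:gradient} and \eqref{eq:scalar} bound $x'$ and $x''$ uniformly. By the Arzel\`a--Ascoli theorem, a subsequence converges to a solution on $(-\infty,T]$ with
\[
r/2\le x\le r,\qquad x(T)=\tfrac12 .
\]
At an interior maximum with $x>\frac12$, Eq.~\eqref{eq:scalar} would give $x''>0$. Hence $x\le\frac12$ on $(-\infty,T]$, and $x'(T)\ge0$. If $x'(T)$ were zero, then $x''(T)=(1-r)/\beta>0$ would force $x>\frac12$ just before $T$. So $x'(T)>0$.

\emph{Radiation and matter stages.} As $N\to-\infty$ we have $x=O(e^N)$, and $x'=O(e^N)$ by Eq.~\eqref{eq:gradient}. Thus $\varrho\to E(0)=1+\frac58\beta$. Since $\varrho$ obeys a linear homogeneous equation, it is positive at all times. Equation~\eqref{eq:Fbeta} gives $F\to1+\frac7{16}\beta$. This proves (a).

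On $[0,T]$, both $\frac12-x$ and $2x-r$ lie between $0$ and $1-r\le e^{-N}$. So $x'=O(e^{-N})$, with a constant independent of $T$. Since $E=F=1$ at $x=\frac12$, both $\varrho$ and $F$ equal $1+O(e^{-N})$. Together with $\Omega_m=r\varrho/F$ and $\rho_r/\rho_m=e^{-N}$, this proves (b) for a suitable $N_0$.

\emph{Accelerating stage.} Continue the solution beyond $T$. At a first zero of $x'$ we would have $x>\frac12$ and $E(x)=\varrho>0$. Equation~\eqref{eq:scalar} would then give $x''>0$, which is impossible at a first zero of a positive function. So $x'>0$ for $N\ge T$, and $E(x)=\varrho+\beta x'>0$ keeps $x$ below $x_*$.

The solution therefore exists for all $N$, and $x$ increases to a limit $x_\infty\in(\frac12,x_*]$. Then $\varrho\to0$ and $\beta x'\to E(x_\infty)$, which forces $x_\infty=x_*$. This proves (c). Finally, $x<2$ at all times, so $F>0$.
\end{proof}

These solutions stay in the region $\G/R^2\le\frac23(x_*-1)/x_*^2<\frac16$, away from the de~Sitter ray. Choose a smooth function $\chi(\G/R^2)$ that vanishes on a neighbourhood of this region and equals one near $\frac16$. The Lagrangian
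\[
\tilde f_\beta=(1-\chi)f_\beta+\chi\left(R-\frac{6\G}{R}\right)
\]
has the same solutions, and it has $\tilde f_\beta=0$ and $\partial_R\tilde f_\beta=2$ on the ray. It thus satisfies the hypotheses of Theorem~\ref{thm:main}(a). Since $x_*\to2$ as $\beta\to\frac8{27}$, the gap $\varepsilon$ in that theorem cannot be chosen independently of $f$.

\section{Discussion}
\label{sec:discussion}

\subsection{Stage-by-stage verdict}

Table~\ref{tab:verdict} collects the results. Each negative entry holds for all initial data.

\begin{table}[htbp]
\caption{Verdicts obtained from the exact field equations.}
\label{tab:verdict}
\small
\begin{tabularx}{\textwidth}{@{}XXX@{}}
\toprule
Theory & Standard matter era & Later acceleration\\
\midrule
Any scale-free $f$, regular with $f_R>0$ on the de~Sitter ray & suppose at least 3 e-folds & never tends to de~Sitter\\
Model~1, $n<2$ & any length & impossible\\
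Model~1, $n\ge2$ & less than $1/3$ e-fold & no complete chain\\
Model~2, any $n$ & at most $4/3$ e-folds & no complete chain\\
$f_\beta$ of Eq.~\eqref{eq:fbeta} & arbitrarily long & power-law attractor, $-1<\weff\le-2/3$\\
\bottomrule
\end{tabularx}
\end{table}

Theorem~\ref{thm:main} has a direct physical reading. In a scale-free theory with ghost-free de~Sitter solutions, a universe that has had a realistic matter era can neither approach nor cross $\weff=-1$. Such a theory cannot generate the cosmological constant of $\Lambda$CDM as an integration constant.

\subsection{Comparison with existing dynamical-systems results}

Theorem~\ref{thm:models} confirms the overall conclusion of Ref.~\citep{dong2026} and removes both of its qualifications, the dependence on a closure and the formal extrapolation. Two details change.

First, the barrier at $\G=0$ in Model~1 depends on the exponent. Our proof for $n<2$ is a rigorous form of the obstruction discussed in Refs.~\citep{goheer,carloni,dong2026}. For $n>4$, however, $\varphi$ is $C^2$ at $x=1$, with
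\[
\varphi_{xx}(1)=6^{n-1}\alpha\,n(n-1),\qquad V(1)=6^{n-1}\alpha\,(2n^2-2n-1).
\]
For $\alpha>0$, Eq.~\eqref{eq:closed} then gives $x'>0$ at $x=1$, and solutions do cross into acceleration. These models fail because their matter era is too short.

Second, Eq.~\eqref{eq:V2} shows that the only vacuum solution of Model~2 with constant $x\ne0,1$ is de~Sitter space. The vacuum attractors with $\weff\ne-1$ found in the reduced system of Ref.~\citep{dong2026} are therefore not solutions of the model. By Theorem~\ref{thm:models}(d), the direct passage from radiation to acceleration found there for $n=3.5$ does not occur in the model either.

The earlier no-go results \citep{amendola,goheer,carloni,dacosta} concern specified families of functions or assume an exact power-law stage. Theorem~\ref{thm:main} allows a free function and an approximate matter era of finite length. It applies to Lagrangians that are smooth at $\G=0$, so regularizing that surface does not help unless the modification also breaks the scaling.

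\subsection{Methodological boundaries and open items}

The results concern flat, expanding backgrounds with minimally coupled dust and radiation and with continuous $\dot H$. The thresholds $3$, $4/3$ and $1/3$ refer to Definition~\ref{def:era}, and we do not claim that they are optimal. Theorem~\ref{thm:main} does not cover end states at which $f$ fails to be $C^1$ or $f_R\le0$. Theorem~\ref{thm:models} has no such restriction.

Theorem~\ref{thm:chain} is a statement about the background only. Its long matter eras come from initial data close to the stable manifold of the matter saddle, so the coincidence problem moves from the action to the initial conditions. Generic $f(R,\G)$ theories have scalar modes with a quartic dispersion relation \citep{defelicesuyama} and ghosts on anisotropic backgrounds \citep{defelicetanaka}. We make no claim that $f_\beta$ is perturbatively stable or fits the data. Whether any scale-free theory with a power-law end state meets those further tests remains open.

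\section{Conclusions}
\label{sec:conclusions}

For scale-free $f(R,\G)$ gravity the Friedmann equation reduces exactly to two linear equations that do not contain the shape of the Lagrangian. A ghost-free de~Sitter end state forces $f_R+4H^2f_\G$ to be negative at all earlier times, after a topological term is removed in degree two. With that sign, a standard matter era cannot last three e-folds. No scale-free theory can therefore join a realistic matter era to ghost-free de~Sitter expansion.

The two Noether-selected models fail in a stronger sense: for every exponent, no standard matter era longer than $4/3$ e-folds is followed by any acceleration. The class as a whole does admit the three-stage history when the last stage is a power law, as the explicit Lagrangian \eqref{eq:fbeta} shows.

\end{document}
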